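\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Growth rates for semigroups using the square of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Rozendaal and Veraar which converts
resolvent bounds into growth rates for $C_0$-semigroups. It covers all cases of
that theorem: Hilbert spaces, asymptotically analytic semigroups, and positive
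semigroups on $L^p$-spaces and spaces of continuous functions. In each case we
compare the semigroup with its product with the square of the resolvent, and we
estimate that product by a single contour integral. No Fourier multiplier
theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $(T(t))_{t\geq0}$ with generator $-A$ on a Banach
space $X$. One would like to read off the growth of $\|T(t)\|$ as $t\to\infty$
from the growth of $\|(\lambda+A)^{-1}\|$ as $\Real(\lambda)\downarrow0$. In
general this is impossible: the resolvent may be $O(1/\Real(\lambda))$ on the
right half-plane while the semigroup grows exponentially \cite{EZ}. Rozendaal
and Veraar \cite{RV} showed that it is possible in four settings, and the
purpose of this note is to give a simple proof of their result. The
terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}[Rozendaal--Veraar]\label{thm:main}
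Consider a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Banach space $X$, with
generator $-A$, in any of the following situations:
\begin{enumerate}
\item\label{it:H} the norm of $X$ comes from an inner product;
\item\label{it:A} the semigroup is asymptotically analytic;
\item\label{it:L} the semigroup is positive, and $X=L^p(\Omega)$ with
$1\leq p<\infty$ and $\Omega$ an arbitrary measure space;
\item\label{it:C} the semigroup is positive, $\Omega$ is a topological space,
and $X\subseteq C_b(\Omega)$ is a closed subspace which contains $\one_\Omega$
or is a sublattice.
\end{enumerate}
Let $g:(0,\infty)\to(0,\infty)$ be nondecreasing, and suppose that $\lambda+A$
is invertible for $\Real(\lambda)>0$, with
\begin{equation}\label{eq:R}
\|(\lambda+A)^{-1}\|\leq g(1/\Real(\lambda)).
\end{equation}
Then, for a constant $C\geq1$ which does not depend on $g$,
\begin{equation}\label{eq:T}
\|T(t)\|\leq C(g(t)+1)\qquad(t>0).
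\end{equation}
\end{theorem}

The choice $g(t)=K(t^\alpha+1)$, for $K\geq1$ and $\alpha\geq0$, gives
$\|T(t)\|\leq 2CK(t^\alpha+1)$ for all $t\geq0$. This is
\cite[Theorem 1.1]{RV}. Already for $\alpha=0$ it contains the
Gearhart--Pr\"uss theorem and Weis's stability theorem \cite{We95}.

The proof in \cite{RV} rests on a growth criterion in terms of operator-valued
$(L^p,L^q)$ Fourier multipliers. To apply it one needs multiplier results of
Batty and Srivastava \cite{BS} in case \eqref{it:A}, and a convolution theorem
of Weis \cite{We98} in case \eqref{it:L}. For positive semigroups a separate
approximation argument shows that the damped orbits are integrable.

Other arguments exist for individual cases. Case \eqref{it:H} follows, with
better constants than ours, from earlier work of Helffer and Sj\"ostrand
\cite{HS} on the inhomogeneous equation in weighted $L^2$-spaces. The approach
of \cite{De,DFP} to this case starts from the Gearhart--Pr\"uss theorem and
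improves \eqref{eq:T} for nearly linear $g$. For linear $g$ still better rates
were obtained in \cite{Ar,CLR}. Short proofs of the qualitative stability
theorems behind \eqref{it:L} and \eqref{it:C} are due to Vogt \cite{Vo} and to
Arora and Gl\"uck \cite{AG}. On $L^p$, Coine, Laforge and Ricard use a
convolution theorem to bound $\|T(t)\|$ by a multiple of
$\|\int_{t-2}^tT(s)\ud s\|$; see the proof of \cite[Theorem 3.9]{CLR}. For case
\eqref{it:A} we know of no proof other than the original one.

We treat the four cases through one quantity. For a large fixed $\w$, set
\begin{equation}\label{eq:N}
N(t):=\sup_{\xi\in\R}\|T(t)(\w+i\xi+A)^{-2}\|\qquad(t\geq0).
\end{equation}
On any Banach space, \eqref{eq:R} and a contour integral give
$N(t)\leq\frac e2g(t)$ for $t\geq1$. On the other hand, each of
\eqref{it:H}--\eqref{it:C} yields $\tau\geq1$ and $C_0\geq0$ such that
\begin{equation}\label{eq:key}
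\|T(t+\tau)\|\leq\tfrac12\|T(t)\|+C_0N(t)\qquad(t\geq0).
\end{equation}
The theorem follows at once from these two facts. The point of this division is
that \eqref{eq:key} has nothing to do with \eqref{eq:R}. It involves the
resolvent only on the line $\Real(\lambda)=\w$, where the Laplace integral
converges absolutely. So we never have to show that orbits are integrable, or
that the Laplace representation persists near the imaginary axis. We also need
no density argument and no stability theorem, such as that of Datko.

Several of the ingredients are known. The contour integral is the one in
\cite[Proposition 3.1]{RV}, and such estimates for smooth orbits go back to
\cite{WW,vN}. The order argument in Section \ref{sec:pos} is that of Vogt and of
Arora and Gl\"uck, confined here to a bounded time interval, and its conclusion
is close to the inequality from \cite{CLR} mentioned above. Measuring the
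failure of norm continuity, as we do in Section \ref{sec:an}, is an idea from
\cite{Bl,NP}. Our contribution is the common reduction to \eqref{eq:key},
together with the direct proofs of this inequality in cases \eqref{it:H} and
\eqref{it:A}.

\section{Notation and preliminaries}\label{sec:prelim}

All Banach spaces are complex, and $R_\lambda:=(\lambda+A)^{-1}$. We put
$m(t):=\sup_{0\leq s\leq t}\|T(s)\|$, which is finite, and $M:=m(2)$. Fix
$\w\geq2$ and $M_\w\geq1$ such that $\|T(t)\|\leq M_\w e^{(\w-1)t}$ for all
$t\geq0$, and define $N$ by \eqref{eq:N}. We are free to replace $\w$ by a
larger number. The only further fact about semigroups that the proof uses is
the formula
\begin{equation}\label{eq:Lap}
R_\lambda^kx=\int_0^\infty\frac{s^{k-1}}{(k-1)!}\,e^{-\lambda s}T(s)x\ud s
\qquad(\Real(\lambda)>\w-1,\ k\in\N,\ x\in X)
\end{equation}
from \cite[Corollary II.1.11]{EN}. It shows in particular that $N(t)<\infty$.

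The semigroup is \emph{asymptotically analytic} if $\|T(t)-S(t)\|$ decays
exponentially for some $S:(0,\infty)\to\La(X)$ that extends to an exponentially
bounded holomorphic function on a sector around $(0,\infty)$.

The semigroup is \emph{positive} if every $T(t)$ maps nonnegative functions to
nonnegative functions. In \eqref{it:C} it is understood, as usual for complex
ordered spaces, that $X$ is closed under complex conjugation (see Remark
\ref{rem:conj}). Such an $X$ is a \emph{sublattice} if its real part is closed
under pointwise maxima. In \eqref{it:L} and \eqref{it:C} every $x\in X$ can be
written as
\begin{equation}\label{eq:dec}
x=x_1-x_2+i(x_3-x_4),\qquad 0\leq x_j\in X,\quad\|x_j\|\leq2\|x\|.
\end{equation}
Indeed, split the real and imaginary parts of $x$ into their positive and
negative parts or, if $\one_\Omega\in X$, add and subtract $\|x\|\one_\Omega$.

\section{Growth results}

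\subsection{General Banach spaces}

We begin with the only step that uses the resolvent bound.

\begin{proposition}\label{prop:contour}
If \eqref{eq:R} holds, then $N(s)\leq\frac e2g(t)$ for all $t\geq1$ and
$s\in[0,t]$.
\end{proposition}

\begin{proof}
Let $\Real(\mu)=\w$. We claim that
\begin{equation}\label{eq:contour}
T(s)R_\mu^2=\frac1{2\pi i}\int_{a+i\R}\frac{e^{\lambda s}}{(\mu-\lambda)^2}
\,R_\lambda\ud\lambda\qquad(0<a<\w).
\end{equation}
By \eqref{eq:R}, the integrand is $O(|\lambda|^{-2})$ at infinity in each closed
substrip of $\{0<\Real(\lambda)<\w\}$. So the integral is independent of $a$, by
Cauchy's theorem, and we may take $a>\w-1$. By residues,
\[
\frac1{2\pi i}\int_{a+i\R}\frac{e^{-\lambda r}}{(\mu-\lambda)^2}\ud\lambda
=\max(r,0)\,e^{-\mu r}\qquad(r\in\R).
\]
Now insert \eqref{eq:Lap} for $R_\lambda x$ and use Fubini's theorem. The
right-hand side of \eqref{eq:contour}, applied to $x\in X$, becomes
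$\int_s^\infty(r-s)e^{-\mu(r-s)}T(r)x\ud r=T(s)R_\mu^2x$, as claimed.

For $a=1/t$ we have $as\leq1$ and $\w-a\geq1$, so \eqref{eq:contour} gives
\[
\|T(s)R_\mu^2\|\leq\frac{e\,g(t)}{2\pi}\int_\R\frac{\mathrm{d}\eta}{1+\eta^2}
=\frac e2\,g(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:criterion}
If \eqref{eq:R} and \eqref{eq:key} hold, then
$\|T(t)\|\leq2m(\tau)+eC_0\,g(t)$ for all $t>0$.
\end{theorem}

\begin{proof}
We may assume that $t\geq\tau$. Apply \eqref{eq:key} at all times in
$[0,t-\tau]$ and use Proposition \ref{prop:contour} to obtain
\[
m(t)\leq m(\tau)+\tfrac12m(t)+\tfrac e2C_0\,g(t).
\]
Then subtract $\frac12m(t)$.
\end{proof}

To prove Theorem \ref{thm:main} it thus remains to verify \eqref{eq:key} in
each of the four cases. From here on \eqref{eq:R} is not assumed.

\subsection{Hilbert spaces}

Here the term $\frac12\|T(t)\|$ in \eqref{eq:key} is not needed.

\begin{proposition}\label{prop:H}
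In case \eqref{it:H} one has $\|T(t+1)\|\leq4e^\w MM_\w N(t)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $x\in X$. By the definition of $N$,
\[
\|T(t)R_{\w+i\xi}^3x\|\leq N(t)\|R_{\w+i\xi}x\|\qquad(\xi\in\R).
\]
Square this and integrate over $\xi$. By \eqref{eq:Lap} and Plancherel's
theorem,
\[
\int_0^\infty\frac{s^4}4e^{-2\w s}\|T(t+s)x\|^2\ud s
\leq N(t)^2\int_0^\infty e^{-2\w s}\|T(s)x\|^2\ud s
\leq\tfrac12M_\w^2N(t)^2\|x\|^2.
\]
Since $\|T(t+1)x\|\leq M\|T(t+s)x\|$ for $s\in[0,1]$, the left-hand side is at
least $\frac1{20}e^{-2\w}M^{-2}\|T(t+1)x\|^2$.
\end{proof}

\subsection{Asymptotically analytic semigroups}\label{sec:an}

In this case we use that $\nu^2R_\nu^2$ is an approximate identity as
$\nu\to\infty$.

\begin{proposition}\label{prop:A}
In case \eqref{it:A}, inequality \eqref{eq:key} holds if $\w$ is chosen large
enough.
\end{proposition}

\begin{proof}
Let $S$ be as in Section \ref{sec:prelim}, and choose $\tau\geq1$ such that
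$\|T(s)-S(s)\|\leq\frac18$ for $s\geq\tau$. As $S$ is norm continuous at $\tau$,
there is a $\delta>0$ such that $\|T(\tau)-T(\tau+s)\|\leq\frac13$ for
$s\in[0,\delta]$. For $\nu>\w$ the function $s\mapsto\nu^2se^{-\nu s}$ is a
probability density on $(0,\infty)$, so \eqref{eq:Lap} yields
\[
\|T(\tau)-\nu^2T(\tau)R_\nu^2\|
\leq\frac13+2M_\w\|T(\tau)\|\int_\delta^\infty\nu^2se^{-(\nu-\w)s}\ud s.
\]
The integral tends to zero as $\nu\to\infty$. Fix $\nu$ such that the
right-hand side is at most $\frac12$, and replace $\w$ by this $\nu$.
Multiplying by $T(t)$, we find
\[
\|T(t+\tau)\|\leq\tfrac12\|T(t)\|+\w^2\|T(\tau)\|N(t)\qquad(t\geq0).\qedhere
\]
\end{proof}

\subsection{Positive semigroups}\label{sec:pos}

Following \cite{Vo,AG}, we dominate an initial piece of an orbit by a single
function.

\begin{proposition}\label{prop:P}
In cases \eqref{it:L} and \eqref{it:C} one has
$\|T(t+2)\|\leq32e^\w M^2N(t)$ for all $t\geq0$.
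\end{proposition}

\begin{proof}
Let $0\leq x\in X$. It suffices to find nonnegative $u,v\in X$ such that
\begin{equation}\label{eq:uv}
\|u\|\leq2M\|x\|,\qquad\|T(t+2)x\|\leq M\|v\|,\qquad
v\leq T(t+s)u\quad(0\leq s\leq1).
\end{equation}
Indeed, then \eqref{eq:Lap} and positivity give
\[
\tfrac12e^{-\w}v\leq\int_0^\infty se^{-\w s}T(t+s)u\ud s=T(t)R_\w^2u.
\]
Hence $\|T(t+2)x\|\leq4e^\w M^2N(t)\|x\|$, and \eqref{eq:dec} completes the
proof.

In case \eqref{it:C}, let $u:=M\|x\|\one_\Omega$ if $\one_\Omega\in X$.
Otherwise let $u:=\sup_{0\leq r\leq1}T(r)x$, which lies in $X$ as the uniform
limit of $\max_{0\leq k\leq n}T(k/n)x$. Set $v:=T(t+1)x$. Then
$v=T(t+s)T(1-s)x\leq T(t+s)u$ for $s\in[0,1]$, and \eqref{eq:uv} follows.

In case \eqref{it:L} the orbit of $x$ is continuous. It therefore lives on a
$\sigma$-finite part of $\Omega$ and has a jointly measurable version, so that
integrals in time may be computed pointwise almost everywhere
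(see \cite[Proposition 1.2.24]{HNVW}). Set
\[
u:=\Big(\int_0^2(T(r)x)^p\ud r\Big)^{1/p},\qquad
v:=\Big(\int_0^1(T(t+1+r)x)^p\ud r\Big)^{1/p}.
\]
The two norm estimates in \eqref{eq:uv} follow from Fubini's theorem, since
$\|T(t+2)x\|\leq M\|T(t+1+r)x\|$ for $r\in[0,1]$. Let $s\in[0,1]$, and let
$h\geq0$ belong to the unit ball of $L^{p'}(0,1)$, where
$\frac1p+\frac1{p'}=1$. By H\"older's inequality and the positivity of $T(t+s)$,
\[
\int_0^1h(r)T(t+1+r)x\ud r=T(t+s)\int_0^1h(r)T(1-s+r)x\ud r\leq T(t+s)u.
\]
Take the pointwise supremum over a countable dense set of such $h$, or take
$h=1$ if $p=1$. This gives $v\leq T(t+s)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:H}, \ref{prop:A} and \ref{prop:P} provide
\eqref{eq:key}, with $\w$, $\tau$ and $C_0$ independent of $g$. Now apply
Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Auxiliary remarks}

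Nothing in this subsection is needed for the proof above.

\begin{remark}
The argument gives more than was stated. Since \eqref{eq:contour} only involves
an average of the resolvent, under the assumptions of Theorem \ref{thm:main}
one in fact has
\[
\|T(t)\|\leq C\Big(1+\sup_{\xi\in\R}\int_\xi^{\xi+1}\|R_{1/t+i\eta}\|\ud\eta\Big)
\qquad(t\geq1).
\]
For a nilpotent $n\times n$ Jordan block with $n\geq2$ this yields the true
order $t^{n-1}$, whereas \eqref{eq:T} yields $t^n$. Moreover, \eqref{it:A} may
be weakened to the condition that
$\limsup_{s\downarrow0}\|T(\tau+s)-T(\tau)\|<1$ for some $\tau\geq1$. One only
has to replace $\frac12$ in \eqref{eq:key} by a suitable constant less than $1$.
\end{remark}

\begin{remark}
For positive semigroups, \cite[Theorem 3.8]{RV} asks for invertibility on the
right half-plane but for the bound \eqref{eq:R} only at real $\lambda$. Up to
the value of the constant, this is equivalent. For a positive semigroup,
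\eqref{eq:Lap} with $k=1$ holds as an improper integral whenever
$\Real(\lambda)$ exceeds the spectral bound of $-A$
\cite[Theorem 5.3.1]{ABHN}. Hence $|R_\lambda x|\leq R_{\Real(\lambda)}x$ for
$x\geq0$, and $\|R_\lambda\|\leq8\|R_{\Real(\lambda)}\|$ by \eqref{eq:dec}.
\end{remark}

\begin{remark}\label{rem:conj}
Closedness under conjugation in \eqref{it:C} is part of the setting of
\cite[Theorem 3.8]{RV}, where $X$ is a complex Banach lattice, and it cannot be
omitted. Let $(U(t))_{t\geq0}$ be the exponentially growing semigroup from
\cite{EZ} mentioned in the introduction, acting on a space $Y$. Let $\Omega$ be
the unit ball of $Y^*$ with the weak$^*$ topology, and let
$X:=\C\one_\Omega\oplus Y\subseteq C_b(\Omega)$. All real-valued functions in
$X$ are constant, so $I\oplus U(t)$ preserves nonnegative functions. This
semigroup satisfies \eqref{eq:R} with a linear $g$, but not \eqref{eq:T}.
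\end{remark}

\end{document}
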